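\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\p}{\partial}

\begin{document}

\title{Zeros of tau-functions and the dispersionless limit\\
of the multi-component Pfaff-Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The elliptic form of the dispersionless multi-component Pfaff-Toda and DKP
hierarchies has been derived under the assumption that the re-scaled logarithm
of the tau-function has a smooth limit. We replace this assumption by a
criterion. Suppose that, at one lattice site and its nearest neighbours, the
tau-function has no zeros in a complex ball of radius of order $1/\hbar$ in the
space of continuous times. Suppose also that finitely many cross-ratios of its
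values, taken at a single point, stay away from $0$, $1$ and $\infty$. We prove
that the dispersionless limit then exists along a subsequence, is holomorphic
in all variables, including the formerly discrete ones, and obeys the elliptic
equations. The two conditions are also necessary. No bound on the growth of the
tau-function is assumed. As a consequence, an entire tau-function with coupled
components and no zeros at these sites is the exponential of a quadratic
polynomial.
\end{abstract}

\tableofcontents

\section{Introduction}

The DKP hierarchy, also called the coupled KP hierarchy or the Pfaff lattice,
is a Pfaffian relative of the KP hierarchy \cite{JM,HO,ASM}. Its Toda-type
extension is due to Takasaki \cite{T09}. Multi-component versions of both were
developed by Savchenko and Zabrodin \cite{SZ24,SZ25a}, who showed in \cite{SZ25}
that the $N$-component Pfaff-Toda hierarchy is the $M$-component DKP hierarchy
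with $M=2N$. We therefore work with DKP for arbitrary $M$. Its tau-function
$\tau(n,t)$ depends on integers $n=(n_1,\dots,n_M)$ with even sum and on
continuous times $t=(t_{\alpha,k})$, $1\le\alpha\le M$, $k\ge1$.

In the dispersionless limit \cite{TT} one writes
\begin{equation}\label{ansatz}
\tau(t_0/\hbar,\,t/\hbar)=\exp\bigl(\hbar^{-2}F(t_0,t;\hbar)\bigr)
\end{equation}
and lets $\hbar\to0$. Takasaki found an elliptic curve in the resulting
equations \cite{T07,T09}, and Akhmedova and Zabrodin uniformized it \cite{AZ}.
The main result of \cite{SZ25}, developed further in \cite{SZ26}, is that the
limiting equations for any number of components reduce to
\begin{equation}\label{ell0}
\epsilon_{\beta\alpha}(a^{-1}-b^{-1})^{\delta_{\alpha\beta}}
e^{\nabla_\alpha(a)\nabla_\beta(b)F}
=\frac{\theta_1(u_\alpha(a)-u_\beta(b)\,|\,\omega)}
{\theta_4(u_\alpha(a)-u_\beta(b)\,|\,\omega)},
\qquad
\nabla_\alpha(z)=\p_{t_{\alpha,0}}+\sum_{k\ge1}\frac{z^{-k}}{k}\p_{t_{\alpha,k}}.
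\end{equation}
Here $\epsilon_{\beta\alpha}=1$ for $\beta\le\alpha$ and $-1$ otherwise. The
functions $u_\alpha$ and the modular parameter $\omega$ depend on the times.

This result is conditional. It presupposes that $F(t_0,t;\hbar)$ converges
together with its derivatives. In particular, a function given only on a
lattice is supposed to depend smoothly on the lattice point. As noted in
\cite{SZ25}, the limit exists for some tau-functions and not for others.

In this paper we determine which tau-functions are described by (\ref{ell0}).
The answer is given in terms of their zeros. Assume that $\tau(n,t)\ne0$ for
$\|t\|<R$ at the site $n=0$ and its nearest neighbours, and that finitely many
cross-ratios at the origin stay away from $0,1,\infty$. We show that $\tau$
then has no zeros for $\|n\|+\|t\|<cR$, and that there
\[
D^2\log\tau=O(1),\qquad D^3\log\tau=O(1/R),
\]
where each $D$ is a derivative in $t$ or a difference in $n$
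(Theorem~\ref{th1}). Taking $R$ of order $1/\hbar$ gives a necessary and
sufficient condition for a subsequence to have a dispersionless limit of
elliptic form, degenerate curves being allowed (Theorem~\ref{th2}). Letting
$R\to\infty$ for a fixed tau-function gives an analogue of Picard's theorem
(Theorem~\ref{th3}).

The link between absence of zeros and convergence of a free energy goes back to
Yang and Lee \cite{YL}. For matrix integrals it was used by Goulden,
Guay-Paquet and Novak \cite{GGN}, together with an a priori bound on the
integral. Here no such bound is given, and we extract one from the hierarchy.
The four-point Hirota-Miwa relation is a vanishing sum of four zero-free
functions, so the normality theorem of Bloch and Cartan \cite{Bloch,Cartan}
applies to it. We then move along the lattice by a discrete Cauchy-Kovalevskaya
argument. Such arguments appear in \cite{Dahlquist,Matthes}, and our weighted
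estimate follows the idea of \cite{Nishida,Walter}. The last, algebraic step
from the limiting relations to (\ref{ell0}) is known \cite{SZ24,SZ25,SZ26}. We
include a short proof of it that also covers singular curves.

Section 2 recalls the hierarchy and rewrites its four-point relations in terms
of cross-ratios. The main estimate is proved in section 3. Section 4 treats the
dispersionless limit, entire tau-functions and two examples, and section 5
lists what remains open. The appendix contains the form of Cartan's theorem
that we use.

\section{The multi-component Pfaff-Toda and DKP hierarchies}

\subsection{The integral bilinear equation}

Put $\|n\|=\sum_\alpha|n_\alpha|$ and
\[
\Lambda=\Bigl\{n\in\ZZ^M:\ \sum_\alpha n_\alpha\in2\ZZ\Bigr\},\qquad
\Lambda_k=\{n\in\Lambda:\ \|n\|\le k\}.
\]
Thus $\Lambda_2$ consists of the vectors $\pm e_\alpha\pm e_\beta$, where
$\alpha=\beta$ is allowed, and $\Lambda_4=\Lambda_2+\Lambda_2$. The continuous
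times belong to the complex Banach space $B_r$ with norm
\[
\|t\|_r=\sum_{\alpha,k}|t_{\alpha,k}|\,r^k .
\]
Let $[w]_\alpha$ be the vector with $\alpha$th component $(w,w^2/2,w^3/3,\dots)$
and other components zero. It lies in $B_r$ for $|w|<1/r$. As usual,
$\xi(t_\alpha,z)=\sum_k t_{\alpha,k}z^k$.

A \emph{tau-function in the ball of radius $R$} is a collection of holomorphic
functions $\tau(n,\cdot)$, $n\in\Lambda$, on $\{\|t\|_r<R\}$ such that
\begin{multline}\label{bil}
\sum_{\gamma=1}^M(-1)^{\sum_{\beta>\gamma}(n_\beta-n'_\beta)}
\oint\frac{dz}{z^2}\Bigl(z^{n_\gamma-n'_\gamma}e^{\xi(t_\gamma-t'_\gamma,z)}
\tau(n-e_\gamma,t-[z^{-1}]_\gamma)\,\tau(n'+e_\gamma,t'+[z^{-1}]_\gamma)\\
+\bigl((n,t)\leftrightarrow(n',t')\bigr)\Bigr)=0 .
\end{multline}
Here $n,n'\in\ZZ^M\setminus\Lambda$, the difference $t-t'$ has finitely many
nonzero entries, and the contour is a large circle. The equation is invariant
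under translations and under multiplication of $\tau$ by the exponential of an
affine function of $(n,t)$.

For $M=2N$, rename the last $N$ components $\bar n,\bar t$ and multiply $\tau$
by $(-1)^{j(j-1)/2}$, where $j=\sum\bar n_\alpha$. This gives the tau-function
of the $N$-component Pfaff-Toda hierarchy \cite[section 2.2]{SZ25}. The factor
is the exponential of a quadratic polynomial, so all our results transfer to
that hierarchy.

\subsection{Four-point relations and cross-ratios}

A \emph{Miwa point} is a pair $p=(\mu,w)$, where $\mu=\pm e_\alpha$ is its
\emph{charge} and $|w|<1/r$. Put
\[
v(p)=\pm[w]_\alpha,\qquad m(p)=(\mu,v(p)),\qquad \bar p=(-\mu,w),
\]
the sign in $v(p)$ being that of $\mu$. For $q=(\nu,w')$ with $\nu=\pm e_\beta$,
define
\[
E(p,q)=\epsilon_{\beta\alpha}(w-w')^{\mu\cdot\nu}.
\]
Then $E(q,p)=-E(p,q)$ and $E(\bar p,q)=1/E(p,q)$.

Take four Miwa points with distinct $w_i$. We call $(\mu_1,\dots,\mu_4)$ their
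\emph{type}. Write $E_{ij}=E(p_i,p_j)$, $m_{12}=m(p_1)+m(p_2)$, and similarly
$m_{1234}$, $\mu_{12}$, $v_{12}$, etc. For $x=(n,t)$ let
\begin{align*}
T_0&=\tau(x)\,\tau(x+m_{1234})\textstyle\prod_{i<j}E_{ij},&
T_1&=E_{12}E_{34}\,\tau(x+m_{12})\,\tau(x+m_{34}),\\
T_2&=-E_{13}E_{24}\,\tau(x+m_{13})\,\tau(x+m_{24}),&
T_3&=E_{14}E_{23}\,\tau(x+m_{14})\,\tau(x+m_{23}).
\end{align*}
Equation (\ref{bil}) implies
\begin{equation}\label{four}
T_0=T_1+T_2+T_3 .
\end{equation}
Indeed, for four positive charges this is the relation of type $(3,1)$ in
\cite[section 2.4]{SZ25}. Replacing one point $p$ by $\bar p$, shifting $x$ and
clearing denominators interchanges it with the relation of type $(4,0)$ given
there. The relations hold when $t$ is far enough from the boundary of the ball,
depending only on the $w_i$, and this will always be the case. The proofs of
our theorems use nothing about the hierarchy except (\ref{four}).

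The \emph{cross-ratios} are $\lambda_j=T_j/T_0$, $j=1,2,3$. They are permuted by
permutations of the points. With $\varphi=\log\tau$ and
$\Delta_m\varphi(x)=\varphi(x+m)-\varphi(x)$, we have
\begin{equation}\label{lam}
\lambda_1+\lambda_2+\lambda_3=1,\qquad
\lambda_1=\frac{\exp\bigl(-\Delta_{m_{12}}\Delta_{m_{34}}\varphi(x)\bigr)}
{E_{13}E_{14}E_{23}E_{24}} .
\end{equation}
Let $d$ denote the differential in $t$, and put $\Delta_\rho=\Delta_{(\rho,0)}$.
We shall use the elementary identity
\begin{multline}\label{split}
\Delta_{(\rho,v)}\Delta_{(\rho',v')}\varphi(n,t)
=\Delta_\rho\Delta_{\rho'}\varphi(n,t+v+v')
+\int_0^1\! d\Delta_\rho\varphi(n,t+v+sv')(v')\,ds\\
+\int_0^1\! d\Delta_{\rho'}\varphi(n,t+v'+sv)(v)\,ds
+\int_0^1\!\!\int_0^1\! d^2\varphi(n,t+sv+s'v')(v,v')\,ds\,ds' .
\end{multline}

A type is \emph{short} if two of its charges are opposite. For short types and
$x=(0,t)$, relation (\ref{four}) involves only sites in $\Lambda_2$.

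\section{Tau-functions without zeros}

\subsection{The main estimate}

Fix distinct numbers $w^\circ_1,\dots,w^\circ_4$ of modulus less than $1/r$ and
a constant $K>1$. Our hypotheses are the following.
\begin{itemize}
\item[(Z)] $\tau(n,t)\neq0$ for $n\in\Lambda_2$ and $\|t\|_r<R$.
\item[(N)] For every short type, the cross-ratios at $x=0$, $w=w^\circ$ satisfy
\begin{equation}\label{N}
K^{-1}\le|\lambda_j|\le K,\qquad |\lambda_j-1|\ge K^{-1},\qquad j=1,2,3.
\end{equation}
\end{itemize}
Condition (N) concerns finitely many values of $\tau$.

\begin{theorem}\label{th1}
For any $r'>r$ there are $c,C,R_0>0$, depending only on $M,r,r',w^\circ,K$,
with the following property. Let $\tau$ be a tau-function in the ball of radius
$R\ge R_0$ satisfying {\rm(Z)} and {\rm(N)}. Then $\tau$ has no zeros for
$\|n\|+\|t\|_{r'}<2cR$. It has there a logarithm $\varphi$, holomorphic in $t$,
such that
\begin{equation}\label{est}
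\|D_1D_2\varphi\|\le C,\qquad \|D_1D_2D_3\varphi\|\le C/R
\qquad\text{for }\ \|n\|+\|t\|_{r'}<cR .
\end{equation}
Each $D_i$ is either the differential $d$ in $B_{r'}$ or a difference
$\Delta_\rho$ with $\rho\in\Lambda_2$.
\end{theorem}

The proof occupies the rest of this section. Arguing by contradiction, it is
enough to show that every sequence of such tau-functions with $R\to\infty$ has
a subsequence for which the conclusion holds with some fixed $c,C$. So we fix a
sequence, omit its index, and pass to subsequences freely. All constants are
independent of the index, and $R$ is large. Decreasing $r'$ only strengthens
the statement, so we assume $|w_i^\circ|<1/r'$. We write
$\|t\|=\|t\|_{r'}$.

\subsection{The nearest sites}

For $n\in\Lambda_2$ choose holomorphic logarithms $\varphi(n,\cdot)$, and put
$\psi_\rho(t)=\Delta_\rho\varphi(0,t)$ for $\rho\in\Lambda_2$.

Choose distinct radii $r_i\in(1/r',1/r)$. The set of quadruples of distinct
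points of the disc $|w|<1/r$ is connected. Take a relatively compact domain
$\Omega$ in it that contains $w^\circ$ and the torus $\{|w_i|=r_i\}$. For a
short type and $\|t\|_r\le R/2$, the cross-ratios at $x=(0,\zeta t)$ are
holomorphic and zero-free functions of $(w,\zeta)\in\Omega\times\{|\zeta|<3/2\}$.
Their sum is $1$, and they satisfy (\ref{N}) at $(w^\circ,0)$. By
Lemma~\ref{cartan} in the appendix, $\log|\lambda_j|$ is bounded on the torus,
uniformly for $\|t\|_r\le R/2$.

The function $H(w;t)=\Delta_{m_{12}}\Delta_{m_{34}}\varphi(0,t)$ is holomorphic
on the whole polydisc $|w_i|\le r_i$. By (\ref{lam}) and the maximum principle,
\begin{equation}\label{ReH}
|\mathrm{Re}\,H(w;t)|\le C\qquad\text{for }\ |w_i|\le r_i,\quad\|t\|_r\le R/2 .
\end{equation}
By the Borel-Carath\'eodory inequality, the first and second $w$-derivatives of
$H$ are bounded for $|w_i|\le1/r'$, and $\|dH\|\le C/R$ for $\|t\|\le R/4$.

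Take $\mu_1=-\mu_2=e_\alpha$. At $w_1=w_2=w$ and $w_3=w_4=0$ we have
\[
\p_{w_1}H=\sum_k w^{k-1}\p_{t_{\alpha,k}}\psi_{\mu_{34}}(t).
\]
If also $\mu_3=-\mu_4=e_\beta$, then at $w_1=w_2=w$ and $w_3=w_4=w'$ we have
\[
\p_{w_1}\p_{w_3}H=\sum_{k,l}w^{k-1}w'^{\,l-1}
\p_{t_{\alpha,k}}\p_{t_{\beta,l}}\varphi(0,t).
\]
Cauchy's inequalities bound the coefficients of these series by $Cr'^k$ and
$Cr'^{k+l}$. Since $B_{r'}$ is a weighted $\ell^1$ space, this bounds
$d\psi_\rho$ and $d^2\varphi(0,\cdot)$ for $\|t\|\le R/2$. A further Cauchy
estimate, now in $t$, gives for $\|t\|\le R/4$
\begin{equation}\label{first}
\|d^2\varphi(0,t)\|+\|d\psi_\rho(t)\|\le C,\qquad
\|d^3\varphi(0,t)\|+\|d^2\psi_\rho(t)\|\le C/R .
\end{equation}

Write $f\approx g$ if $|\mathrm{Re}(f-g)|\le C$ and $\|d(f-g)\|\le C/R$ for
$\|t\|\le R/4$. The function $H(0;t)$ of type $(\nu,\mu,-\mu,\nu')$ shows that
$\psi_{\nu+\nu'}\approx\psi_{\nu+\mu}+\psi_{\nu'-\mu}$. The choice $\nu'=-\nu$
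gives $\psi_{-\rho}\approx-\psi_\rho$. The choice $\nu'=\nu$ gives
$\psi_{2\nu}\approx\psi_{\nu+\mu}+\psi_{\nu-\mu}$. Adding the same relation with
$\mu$ and $\nu$ interchanged, we obtain
\begin{equation}\label{add}
\psi_{\mu+\nu}\approx\tfrac12\psi_{2\mu}+\tfrac12\psi_{2\nu}
\end{equation}
for all charges $\mu,\nu$.

\subsection{Linear independence of the cross-ratios}\label{sec:ind}

Multiply $\tau$ by the exponential of an affine function so that
$\varphi(0,0)$, $d\varphi(0,0)$ and all $\psi_{2e_\alpha}(0)$ vanish. By
(\ref{first}) and (\ref{add}), along a subsequence
\[
\tau(\rho,t)\to c(\rho)\exp\bigl(\tfrac12Q(t,t)+\ell_\rho(t)\bigr),
\qquad \rho\in\Lambda_2,\quad t\in B_{r'} .
\]
Here $c(\rho)\neq0$, $c(0)=1$, $Q$ is a bounded symmetric bilinear form, and the
bounded functional $\ell_\rho$ is linear in $\rho$. Extend $\ell$ linearly to
$\ZZ^M$. For points $p,q$ of charges $\mu,\nu$ in the disc $|w|<1/r'$, put
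\[
Y(p,q)=E(p,q)\exp\bigl(Q(v(p),v(q))+\ell_\mu(v(q))+\ell_\nu(v(p))\bigr).
\]
Note that $Y(\bar p,q)=1/Y(p,q)$. Up to a common zero-free factor, the limits of
$T_1,T_2,T_3$ at $x=0$ are
\begin{equation}\label{terms}
c_1Y_{12}Y_{34},\qquad -c_2Y_{13}Y_{24},\qquad c_3Y_{14}Y_{23},
\end{equation}
where $c_1=c(\mu_{12})c(\mu_{34})$, and similarly for $c_2,c_3$. For a short
type the limit of $T_0$ is $c_0\prod_{i<j}Y_{ij}$ times the same factor, with
$c_0=c(\mu_{1234})$.

\begin{lemma}\label{ind}
For every type, short or not, the three functions {\rm(\ref{terms})} of
$w_1,\dots,w_4$ are linearly independent.
\end{lemma}

\begin{proof}
Fix charges $\mu,\nu$. Let $W$ be the span of the meromorphic functions
$f_w(w')=Y((\mu,w),(\nu,w'))$. We claim that $\dim W=\infty$.

Suppose that $\dim W<\infty$. Write the limit of (\ref{four}) for the short type
$(-\mu,-\mu,\mu,\nu)$ and multiply it by $f_{w_1}f_{w_2}$. As functions of $w_4$,
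\[
c_1Y_{12}\,f_{w_1}f_{w_2}f_{w_3}
=c_2Y_{13}\,f_{w_1}-c_3Y_{23}\,f_{w_2}+c_0Y_{12}Y_{13}Y_{23}\,f_{w_3}\in W .
\]
The functions $f_{w_3}$ with $w_3\ne w_1,w_2$ still span $W$. So multiplication
by $f_{w_1}f_{w_2}$ preserves $W$. By the Cayley-Hamilton theorem,
$f_{w_1}f_{w_2}$ satisfies a polynomial equation with constant coefficients,
and hence is constant. This holds for all $w_1\ne w_2$, so $\dim W=1$, that is,
$f_w(w')=A(w)B(w')$. For the type $(\mu,-\mu,\nu,-\nu)$ we then have
$Y_{13}Y_{14}Y_{23}Y_{24}=1$ and $c_0=c_1=1$. Thus $\lambda_1\to1$, contrary
to (N). The claim is proved.

Now suppose that there is a linear relation in which, say, $Y_{12}Y_{34}$ has a
nonzero coefficient. Fix $p_3,p_4$. As a function of $p_2$, $Y_{12}$ then lies
in the span of $Y_{23}$ and $Y_{24}$ for all generic $p_1$. This contradicts the
claim.
\end{proof}

For each type we can therefore fix three \emph{reference quadruples}
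$w^{(1)},w^{(2)},w^{(3)}$ such that the $3\times3$ matrix of values of
(\ref{terms}) is invertible and their sum is nonzero at each $w^{(i)}$.

We now reach the sites in $\Lambda_4$. Take a reference quadruple and
$x=(0,t)$, $\|t\|\le R/5$. By (\ref{first}) and (\ref{add}),
\[
d\log T_j=2\,d\varphi(0,t)+d^2\varphi(0,t)(v_{1234},\cdot)
+\tfrac12\sum_{i=1}^4d\psi_{2\mu_i}(t)+O(1/R),\qquad j=1,2,3 .
\]
Hence $d\log(T_j/T_1)=O(1/R)$. The ratio $T_0/T_1=1+T_2/T_1+T_3/T_1$ has a
finite nonzero limit at $t=0$. It is therefore bounded away from $0$ and
$\infty$ for $\|t\|\le\eta_0R$, with a small fixed $\eta_0$.

It follows that $\tau(n,t)\neq0$ for all $n\in\Lambda_4$ and
$\|t\|\le\eta_0R/2$. By (\ref{lam}), (\ref{split}) and (\ref{first}), the real
part of $\Delta_\rho\Delta_{\rho'}\varphi(0,t)$ is bounded on this ball for all
$\rho,\rho'\in\Lambda_2$. So its differential is $O(1/R)$ on the ball of half
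the radius.

Collect the second derivatives and differences into
\[
U(n,t)=\Bigl(d^2\varphi,\ (d\Delta_\rho\varphi)_{\rho\in\Lambda_2},\
(\Delta_\rho\Delta_{\rho'}\varphi)_{\rho,\rho'\in\Lambda_2}\Bigr)(n,t),
\]
with the maximum norm. We say that $U(n,t)$ is \emph{defined} if
$\tau(\cdot,t)$ has no zeros on $n+\Lambda_4$. The last components involve a
choice of branch. We have proved that, for a suitable branch,
\begin{equation}\label{start}
U^\circ:=U(0,0)=O(1),\qquad \|dU(0,t)\|\le C_0/R\quad\text{for }\ \|t\|\le\eta_1R,
\end{equation}
where $\eta_1=\eta_0/4$.

\subsection{One step along the lattice}

Let $L$ be twice the maximum of $\sum_i\|v(p_i)\|$ over all reference
quadruples.

\begin{lemma}\label{step}
There are $\varepsilon,\delta_0,C_1>0$ with the following property. Let
$\|t_*\|\le\eta_1R$. Suppose that on the ball $\|t-t_*\|\le L$ the function
$U(n,t)$ is defined and
\[
\|U(n,t)-U^\circ\|\le\varepsilon,\qquad \|dU(n,t)\|\le\delta\le\delta_0 .
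\]
Then for every $\sigma\in\Lambda_2$ the value $U(n+\sigma,t_*)$ is defined and,
for a unique choice of branch,
\[
\|U(n+\sigma,t_*)-U(n,t_*)\|\le C_1\delta .
\]
\end{lemma}

\begin{proof}
We have $\Delta_\sigma d^2\varphi=d(d\Delta_\sigma\varphi)$ and
$\Delta_\sigma d\Delta_\rho\varphi=d(\Delta_\sigma\Delta_\rho\varphi)$. These are
components of $dU$, so only the last components of $U$ need an argument.

Given $\rho,\rho'$, choose a type with $\mu_{12}=\rho$ and $\mu_{34}=\rho'$. Let
$\lambda^{(i)}_j$ be the cross-ratios for its $i$th reference quadruple at the
point
\[
x^{(i)}=(n,\,t_*-v^{(i)}_{1234}).
\]
By (\ref{lam}), (\ref{split}) and (\ref{start}), they differ from the
cross-ratios at $x=0$ by factors $\exp O(\varepsilon+1/R)$. The latter converge
to an invertible matrix. Fix $\varepsilon$ so small that the matrix
$(\lambda_j^{(i)})$ and its inverse are bounded.

For $k\in\Lambda_4$ put
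\[
\chi(k,t)=\frac{\tau(n+\sigma+k,t)}{\tau(n+k,t)}
\exp\bigl(-\Delta_\sigma\varphi(n,t_*)-d\Delta_\sigma\varphi(n,t_*)(t-t_*)\bigr).
\]
The bound on $dU$ gives, for $k\in\Lambda_2$ and $\|t-t_*\|\le L$,
\[
\chi(k,t)=a_k(1+O(\delta)),\qquad
a_k=\chi(k,t_*)=\exp\Delta_k\Delta_\sigma\varphi(n,t_*).
\]
The numbers $a_k$ are bounded away from $0$ and $\infty$, and $a_0=1$.

Write (\ref{four}) at $x^{(i)}+(\sigma,0)$ and divide it by $T_0$ at $x^{(i)}$.
By the choice of $x^{(i)}$, the three resulting equations contain the same
unknown $y=\chi(\rho+\rho',t_*)$:
\[
y\,(1+O(\delta))=\sum_{j=1}^3\lambda_j^{(i)}A_j+O(\delta),\qquad i=1,2,3,
\]
where $A_1=a_{\mu_{12}}a_{\mu_{34}}$, $A_2=a_{\mu_{13}}a_{\mu_{24}}$ and
$A_3=a_{\mu_{14}}a_{\mu_{23}}$. In particular $y=O(1)$. Since
$\sum_j\lambda^{(i)}_j=1$, we get
\[
\sum_j\lambda_j^{(i)}(A_j-y)=O(\delta),\qquad i=1,2,3 .
\]
Inverting the matrix gives $y/A_1=1+O(\delta)$. For small $\delta_0$ this shows
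that $\tau(n+\sigma+\rho+\rho',t_*)\neq0$. Finally,
$y/A_1=\exp\Delta_\sigma\Delta_\rho\Delta_{\rho'}\varphi(n,t_*)$, and we take the
principal logarithm.
\end{proof}

The increment in Lemma~\ref{step} depends holomorphically on $t_*$.

\subsection{Propagation to a macroscopic region}

Put
\[
V=\max(4L,24C_1),\qquad \eta=\min\bigl(\eta_1,\varepsilon/(2C_0)\bigr),\qquad
R_1=\eta R .
\]
Take a path $0=n^{(0)},n^{(1)},\dots$ with steps in $\Lambda_2$, and let
\[
U_k(t)=U(n^{(k)},t),\qquad \varrho_k(t)=R_1-Vk-\|t\| .
\]
We prove by induction that on $\{\varrho_k>0\}$ the function $U_k$ is defined
and
\begin{equation}\label{ind2}
\|dU_k(t)\|\le\frac{2C_0}{R}\Bigl(\frac{R_1}{\varrho_k(t)}\Bigr)^{1/2},\qquad
\|U_k(t)-U^\circ\|\le\varepsilon .
\end{equation}
For $k=0$ this follows from (\ref{start}).

Assume (\ref{ind2}) up to $k$, and let $\varrho=\varrho_{k+1}(t)>0$. For $j\le k$
we have $\varrho_j:=\varrho_j(t)=\varrho+V(k+1-j)>4L$. If
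$\|t_*-t\|\le\varrho_j/4$, then $\varrho_j(\cdot)\ge\varrho_j/2$ on the ball of
radius $L$ about $t_*$. So Lemma~\ref{step} applies at $(n^{(j)},t_*)$ with
\[
\delta=\frac{2C_0}{R}\Bigl(\frac{2R_1}{\varrho_j}\Bigr)^{1/2}=O(R^{-1/2}).
\]
Thus $U_{j+1}$ is defined on the ball of radius $\varrho_j/4$ about $t$, and
$\|U_{j+1}-U_j\|\le C_1\delta$ there. Cauchy's inequality gives
$\|d(U_{j+1}-U_j)(t)\|\le4C_1\delta/\varrho_j$. Comparison with integrals yields
\[
\sum_{j\le k}\varrho_j^{-3/2}\le\frac{2}{V\sqrt\varrho},\qquad
\sum_{j\le k}\varrho_j^{-1/2}\le\frac{2\sqrt{R_1}}{V}.
\]
Summing over $j$, we find
\begin{align*}
\|dU_{k+1}(t)\|&\le\frac{2C_0}{R}\Bigl(\frac{R_1}{\varrho}\Bigr)^{1/2}
\Bigl(\frac12+\frac{8\sqrt2\,C_1}{V}\Bigr),\\
\|U_{k+1}(t)-U^\circ\|&\le C_0\eta\Bigl(1+\frac{4\sqrt2\,C_1}{V}\Bigr).
\end{align*}
By the choice of $V$ and $\eta$, this is (\ref{ind2}) for $k+1$.

Every $n\in\Lambda$ is reached in $\|n\|/2$ steps. Hence in the region
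$V\|n\|+\|t\|\le R_1/2$ the tau-function has no zeros, $U=O(1)$ and
$dU=O(1/R)$. By Lemma~\ref{step}, also $\Delta_\sigma U=O(1/R)$ modulo $2\pi i$.

It remains to choose one logarithm for all sites. Let $\Delta_1,\dots,\Delta_M$
be the differences along the basis $2e_1,e_1+e_2,\dots,e_1+e_M$ of $\Lambda$.
Work on a box in this basis, with sides of order $R$, times a ball in $B_{r'}$.
Modulo $2\pi i$, the quantities $\Delta_i\Delta_j\log\tau$ change by $O(1/R)$
along each edge. The sum of these small increments around an elementary square
lies in $2\pi i\ZZ$, so it vanishes. The quantities therefore lift to bounded
single-valued functions $U_{ij}=U_{ji}$, holomorphic in $t$, with increments
$O(1/R)$.

For the same reason $\Delta_kU_{ij}$ is symmetric in $i,j,k$. Hence
$U_{ij}=\Delta_i\Delta_j\varphi$ for a function $\varphi$, which we may take to
be a logarithm of $\tau$ at $0$ and at the basis vectors. Then
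$\tau e^{-\varphi}=1$ on the whole box. Each $\Delta_\rho$, $\rho\in\Lambda_2$,
is a fixed integer combination of shifted $\Delta_i$, so (\ref{est}) follows.
Theorem~\ref{th1} is proved.

\section{The dispersionless limit}

\subsection{The criterion}

Let $\tau_\hbar$, where $\hbar\to0$ along a sequence, be tau-functions in balls
of radius $c_0/\hbar$. We give (\ref{ansatz}) the following precise meaning. The
sequence \emph{has the dispersionless limit $F$} if, for some $r$ and $c$,
\[
\tau_\hbar(n,t)=\exp\bigl(\hbar^{-2}F_\hbar(\hbar n,\hbar t)+A_\hbar(n,t)\bigr)
\qquad\text{for }\ \|n\|+\|t\|_r<c/\hbar,
\]
where:
\begin{itemize}
\item $A_\hbar$ is affine and $F_\hbar$ is holomorphic in the continuous times;
\item $F(t_0,t)$ is $C^2$ in real $t_0$ and holomorphic in $t$;
\item $F_\hbar$ and its first and second difference quotients on $\hbar\Lambda$
converge, uniformly on compact sets, to $F$ and its corresponding derivatives.
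\end{itemize}

Let $f_\kappa$ be the meromorphic function defined by
\[
f_\kappa'^{\,2}=1-\kappa f_\kappa^2+f_\kappa^4,\qquad f_\kappa(0)=0,\quad
f_\kappa'(0)=1 .
\]
We say that $F$ \emph{has elliptic form} if at each point $(t_0,t)$ there are
$\kappa\in\CC$, signs $s_\alpha$, and functions $u_\alpha(z)$ holomorphic near
$\infty$, such that
\begin{equation}\label{ell}
\epsilon_{\beta\alpha}(a^{-1}-b^{-1})^{\delta_{\alpha\beta}}
e^{\nabla_\alpha(a)\nabla_\beta(b)F}
=s_\alpha s_\beta\,f_\kappa\bigl(u_\alpha(a)-u_\beta(b)\bigr).
\end{equation}
For $\kappa\ne\pm2$ choose $\omega$ so that the theta-constants satisfy
$\kappa=\theta_2^2/\theta_3^2+\theta_3^2/\theta_2^2$. Then
$f_\kappa(\pi\theta_2\theta_3u)=\theta_1(u)/\theta_4(u)$. This ratio changes sign
under $u\to u+1$, so the $s_\alpha$ can be absorbed and (\ref{ell}) is exactly
(\ref{ell0}). For $\kappa=2$ and $\kappa=-2$ the curve is singular, and
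$f_\kappa$ is $\tanh$ and $\tan$ respectively.

\begin{theorem}\label{th2}
{\rm(a)} Suppose that the $\tau_\hbar$ satisfy {\rm(Z)} and {\rm(N)} with
$R=c_0/\hbar$ and with $r,w^\circ,K$ independent of $\hbar$. Let $r'>r$. Then a
subsequence has a dispersionless limit $F$. The function $F$ extends
holomorphically to a ball in $\CC^M\times B_{r'}$ and has elliptic form there.

{\rm(b)} Conversely, suppose that the $\tau_\hbar$ have a dispersionless limit
of elliptic form. Then {\rm(Z)} and {\rm(N)} hold for all small $\hbar$, with
$R=c_0/\hbar$ and suitable $c_0,r,w^\circ,K$ independent of $\hbar$.
\end{theorem}

The proof is given in the next two subsections. Let $F''$ be the Hessian of $F$
in all variables, and put
\[
X(p,q)=E(p,q)\exp F''(m(p),m(q)).
\]
For positive charges this is the left-hand side of (\ref{ell}), with $a=1/w$ and
$b=1/w'$. If $F$ is a dispersionless limit, then by (\ref{lam}) and
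(\ref{split}) the cross-ratios converge:
\begin{equation}\label{limlam}
\lambda_1\to(X_{13}X_{14}X_{23}X_{24})^{-1},
\end{equation}
and similarly for $\lambda_2,\lambda_3$. We call these limits the cross-ratios
of $F$. Their sum is $1$, that is,
\begin{equation}\label{pf}
X_{12}X_{34}-X_{13}X_{24}+X_{14}X_{23}=\prod_{i<j}X_{ij}.
\end{equation}

\subsection{The elliptic curve}

\begin{lemma}\label{curve}
Suppose that at a given point $(t_0,t)$ relation {\rm(\ref{pf})} holds for all
types, and that no cross-ratio of a short type is identically $1$. Then
{\rm(\ref{ell})} holds at this point.
\end{lemma}

\begin{proof}
Let $o=(e_1,0)$ and $o'=(e_1,w')$. The function $X(o,o')$ has a simple zero at
$w'=0$, so we can define $g$ and $h$ by
\[
X(p,o')=g(p)+h(p)X(o,o')+O(w'^2).
\]
Since $X(\bar p,q)=1/X(p,q)$, we have $g(\bar p)=1/g(p)$ and
$h(\bar p)=-h(p)/g(p)^2$. Put $p_3=o$, $p_4=o'$ in (\ref{pf}) and compare the
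terms of first order in $w'$. Then do the same with $\bar p_2$ in place of
$p_2$. This gives
\begin{equation}\label{euler}
X_{12}(1-g_1^2g_2^2)=g_1h_2-g_2h_1,\qquad
X_{12}(g_1h_2+g_2h_1)=g_1^2-g_2^2 .
\end{equation}
Eliminating $X_{12}$ shows that $(h^2-1-g^4)/g^2$ takes the same value at $p_1$
and $p_2$. So, for some $\kappa$,
\begin{equation}\label{quartic}
h^2=1-\kappa g^2+g^4 .
\end{equation}

On the disc of points of charge $e_\alpha$ the functions $g,h$ are holomorphic,
and $g$ is not constant. Otherwise $h$ would be constant too. The first
equation in (\ref{euler}), with $p_2$ near $o$, would then make $X_{12}$
independent of $p_1$. This would give $\lambda_1\equiv1$ for the type
$(e_\alpha,-e_\alpha,e_1,-e_1)$.

Next, $(g,h)$ avoids the singular points of the affine curve (\ref{quartic}).
These exist only for $\kappa=\pm2$, and have $h=0$, $g^2=\kappa/2$. If $p_1$ were
mapped to one of them, the second equation in (\ref{euler}) would give
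$|X_{12}|=1$ for all nearby $p_2\neq p_1$ in the same disc. But $X_{12}\to0$ as
$p_2\to p_1$.

The smooth part of (\ref{quartic}) is covered by the local biholomorphisms
$u\mapsto\pm(f_\kappa(u),f'_\kappa(u))$. Thus near $w=0$ on the $\alpha$th disc
we can write $(g,h)=s_\alpha(f_\kappa(u_\alpha),f_\kappa'(u_\alpha))$. The first
equation in (\ref{euler}) is now Euler's addition formula for
$f_\kappa(u_\alpha-u_\beta)$, and this is (\ref{ell}).
\end{proof}

\subsection{Existence and analyticity of the limit}

We prove part (a) of Theorem~\ref{th2}. Take the logarithm $\varphi$ from
Theorem~\ref{th1}. Subtract an affine function so that its value, its
differential and its differences $\Delta_i$ vanish at the origin. Put
$F_\hbar(\hbar n,\hbar t)=\hbar^2\varphi(n,t)$. By (\ref{est}), all derivatives
and difference quotients of $F_\hbar$ up to order three are bounded on a fixed
ball, uniformly in $\hbar$. Since $B_{r'}$ is separable, the Arzel\`a-Ascoli
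theorem gives a subsequence with a dispersionless limit $F$, and $F''$ is
Lipschitz.

Pass to a further subsequence as in section~\ref{sec:ind}. By (\ref{limlam}) and
continuity, two facts hold near the origin. The cross-ratios of $F$ of short
type at $w^\circ$ differ from $1$. For every type, the matrix of cross-ratios of
$F$ at the three reference quadruples is invertible.

Let $\mathcal W\subset B_{r'}$ be the span of the finitely many vectors $v(p)$
occurring in the reference quadruples, and let $y_a$ be linear coordinates on
it. Let $P$ be the restriction of $F''$ to $\CC^M\oplus\mathcal W$. It is a
finite matrix, and the reference cross-ratios are entire functions of it.

Differentiate $\lambda_1+\lambda_2+\lambda_3=1$ with respect to $t_{\gamma,0}$,
at the three reference quadruples of a given type. We get three linear
equations for the $t_{\gamma,0}$-derivatives of
\[
F''(\mu_{12},\mu_{34}),\qquad F''(\mu_{13},\mu_{24}),\qquad
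F''(\mu_{14},\mu_{23}),
\]
with the invertible matrix just mentioned. Every other third derivative in
these equations has a direction in $\mathcal W$, and so is a combination of
entries of the $\p_{y_a}P$. The same is true of the $t_{\gamma,0}$-derivatives
of the remaining entries of $P$. Hence
\begin{equation}\label{ck}
\p_{t_{\gamma,0}}P=\sum_a\mathcal A_{\gamma a}(P)\,\p_{y_a}P,
\end{equation}
where the $\mathcal A_{\gamma a}$ are holomorphic near the value of $P$ at the
origin.

At first (\ref{ck}) holds for almost all $t_0$. But $P$ is holomorphic in $y$,
so by Cauchy's formula $\p_{y_a}P$ is as regular in $t_0$ as $P$ is. Therefore
$P$ is $C^\infty$ in $t_0$. Its successive derivatives along any real unit
vector in the $t_0$-space are obtained from (\ref{ck}) by the
Cauchy-Kovalevskaya recursion. The method of majorants bounds the $k$th of them
by $C^{k+1}k!$, uniformly for $(t_0,t)$ in a smaller ball.

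Thus $P$ is the sum of its Taylor series in $t_0$. This series has coefficients
holomorphic in $t$ and converges uniformly on a complex ball. Two integrations
in $t_0$ extend $F$ holomorphically. Relation (\ref{pf}) persists by the
identity theorem, and Lemma~\ref{curve} completes the proof of (a).

In part (b), condition (Z) is immediate from the definition of the limit. The
functions $u_\alpha$ are not constant, because for $\alpha=\beta$ the left-hand
side of (\ref{ell}) vanishes only at $a=b$. By (\ref{limlam}), the cross-ratio
$\lambda_1$ of $F$ at the origin satisfies
\[
\p_{w_1}\p_{w_3}\log\lambda_1
=\pm\frac{du_1}{dw_1}\frac{du_3}{dw_3}\,(\log f_\kappa)''(u_1-u_3)\not\equiv0,
\]
where $u_i$ denotes the function $u_\alpha$ belonging to $p_i$. So for generic
small $w^\circ$ none of the finitely many cross-ratios of $F$ is $0$, $1$ or
$\infty$. Condition (N) follows from (\ref{limlam}). Theorem~\ref{th2} is proved.

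\subsection{Entire tau-functions}

\begin{theorem}\label{th3}
Let $\tau$ be a tau-function on the whole of $B_r$, with $\tau(n,t)\neq0$ for
$n\in\Lambda_2$ and all $t$. Suppose that for every $\alpha\ne\beta$ some
derivative $\p_{t_{\alpha,k}}\p_{t_{\beta,l}}\log\tau(0,t)$ is not identically
zero; for $M=1$ this is no condition. Then $\tau=e^F$ on $\Lambda\times B_r$,
where $F$ is a quadratic polynomial of elliptic form.
\end{theorem}

\begin{proof}
Suppose that $\lambda_1\equiv1$ as a function of $(w,t)$ for some short type, at
$n=0$. By (\ref{lam}), the points $p_1,p_2$ have no component index in common
with $p_3,p_4$, since otherwise $\lambda_1$ has a zero or a pole. So we may
assume that $\mu_1=-\mu_2=e_\alpha$ and $\mu_3=\pm e_\beta$, with
$\beta\neq\alpha$, and that $\Delta_{m_{12}}\Delta_{m_{34}}\varphi(0,t)$ is
constant. Differentiating in $w_1$ at $w_1=w_2$ gives
\[
\p_{t_{\alpha,k}}\varphi(\mu_{34},t+v_{34})=\p_{t_{\alpha,k}}\varphi(0,t)
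\qquad\text{for all }k .
\]
Differentiation in $w_3$ shows that
$\p_{t_{\alpha,k}}\p_{t_{\beta,l}}\varphi(\mu_{34},\cdot)\equiv0$ for all $k,l$.
By the last equality the same holds at the site $0$, contrary to the
assumption.

Thus, after a translation of $t$, condition (N) holds for some $w^\circ$ and $K$.
Apply Theorem~\ref{th1} and let $R\to\infty$. We find that $\tau$ has no zeros on
$\Lambda\times B_{r'}$, and that all third derivatives and differences of
$\log\tau$ vanish, the pure differences modulo $2\pi i$. So $\tau=e^F$ with $F$
quadratic. The part of $F$ that depends on $t$ is determined by the sites in
$\Lambda_2$, so it is continuous on $B_r$. The equality extends to $B_r$ by
density. For quadratic $F$, relation (\ref{four}) is exactly (\ref{pf}), and
Lemma~\ref{curve} applies.
\end{proof}

\subsection{Two examples}

\paragraph{A limit that does not solve the dispersionless hierarchy.}
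The inequality $|\lambda_j-1|\ge K^{-1}$ cannot be dropped. Fix $\omega$ and
generic $\eta_1,\eta_2$, and define a quadratic form $F_G$ for $M=2$ by
(\ref{ell0}) with $u_\alpha=\eta_\alpha+z^{-1}$. It is bounded on $B_r$ for large
$r$. For $G=e^{F_G}$ the general Hirota-Miwa equations coincide with their
dispersionless versions, which hold by \cite[section 3.2]{SZ25}. These equations
are equivalent to (\ref{bil}) (see \cite{SZ26}), so $G$ is a tau-function.

Let $\iota(j)\in\{0,1\}$ be the parity of $j$. Put
\[
\tau^B(j,t_1)=G(j,\iota(j);t_1,0),\qquad j\in\ZZ .
\]
Let $I[\tau^B]$ denote the integral in (\ref{bil}) for $M=1$, formed with
$\tau^B$ at arbitrary integers $j,j'$. Write (\ref{bil}) for $G$ with
$t_2=t'_2=0$, $n=(j,1-\iota(j))$ and $n'=(j',1-\iota(j'))$. Evaluating the term
$\gamma=2$ by its residue at infinity, we get
\[
I[\tau^B]=\pi i\bigl(1-(-1)^{j-j'}\bigr)\,\tau^B(j,t_1)\,\tau^B(j',t_1').
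\]
This is the large BKP equation \cite{KL}; its relation to DKP with one more
component is discussed in \cite{SZ26}.

Construct $\tilde\tau^B$ in the same way from another modular parameter
$\tilde\omega$, and put
\[
\tau(n,t)=\tau^B(n_1,t_1)\,\tilde\tau^B(n_2,t_2),\qquad n\in\Lambda .
\]
This solves (\ref{bil}) for $M=2$. Indeed, $n_1-n_1'$ and $n_2-n_2'$ have the
same parity. If it is even, the terms $\gamma=1,2$ both vanish. If it is odd,
they cancel because of the sign factor.

The function $\tau$ is entire and zero-free. Moreover,
$\hbar^2\log\tau(t_0/\hbar,t/\hbar)$ converges uniformly on bounded sets to a sum
\[
F=F_1(t_{1,0},t_1)+F_2(t_{2,0},t_2),
\]
whose terms have the moduli $\omega$ and $\tilde\omega$. The mixed derivatives of
$F$ vanish, so $F$ does not have elliptic form. It does not even satisfy
(\ref{pf}). For the type $(e_1,e_1,e_1,e_2)$ that relation would read
$X_{12}-X_{13}+X_{23}=X_{12}X_{13}X_{23}$, which forces $\kappa=2$. So uniform
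convergence of the free energy alone does not imply (\ref{ell0}). In this
example $\lambda_1\equiv1$ for the type $(e_1,-e_1,e_2,-e_2)$.

\paragraph{A limit with a moving modulus.}
The hypotheses do allow non-quadratic limits. Let $M=1$ and put
$\tau(2j,t)=\tau^{TC}_j(T)$ with $T_k=2t_{2k}$. In the variable $z^2$, equation
(\ref{bil}) becomes the bilinear equation of the Toda chain, the odd times
supplying its arbitrary multiplier. (An analogous embedding, based on
$z+z^{-1}$, is given in \cite{Z26}.) Take the Lax operator
\[
\mathcal L=e^{\hbar\p_y}+b(y)+a(y)e^{-\hbar\p_y},\qquad y=\hbar j,
\]
with initial values of $a$, $1/a$ and $b$ bounded and holomorphic in a strip
around the real axis. The flow in the direction $T$ is
\[
\dot a=a\,(1-e^{-\hbar\p_y})\,\xi(T,\mathcal L)_0,\qquad
\dot b=(e^{\hbar\p_y}-1)\,\xi(T,\mathcal L)_{-1},
\]
where the subscript $k$ denotes the coefficient of $e^{k\hbar\p_y}$.

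Real shifts preserve the supremum norm on a strip, and
$\hbar^{-1}(e^{\pm\hbar\p_y}-1)$ obeys the same Cauchy estimate as $\p_y$. For
large $r$, the abstract Cauchy-Kovalevskaya theorem \cite{Nishida} therefore
gives bounded $a,1/a,b$, holomorphic for $\|t\|_r<c/\hbar$. Both $c$ and the
bounds are independent of $\hbar$. The standard formulas
\begin{gather*}
\frac{\tau^{TC}_{j+1}\tau^{TC}_{j-1}}{(\tau^{TC}_j)^2}=a(\hbar j),\qquad
\p_{T_k}\log\frac{\tau^{TC}_{j+1}}{\tau^{TC}_j}=(\mathcal L^k)_{jj},\\
\p_{T_k}\p_{T_l}\log\tau^{TC}_j
=\sum_{i<j\le i'}(\mathcal L^k)_{ii'}(\mathcal L^l)_{i'i}
\end{gather*}
show that $\log\tau$ is holomorphic in this ball, with bounded second
derivatives and differences. So (Z) holds.

By (\ref{split}), the cross-ratios at $x=0$ converge along a subsequence. Since
$M=1$, each limit has a zero or a pole on a diagonal $w_i=w_j$. So (N) holds for
generic $w^\circ$. The formula for the modulus in \cite[section 3.4]{SZ25},
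\[
\kappa=e^{-2\p_{t_0}^2F}\bigl((\p_{t_0}\p_{t_1}F)^2+2\p_{t_1}^2F
-\p_{t_0}\p_{t_2}F\bigr),
\]
gives $\kappa^2=b(t_0/2)^2/a(t_0/2)$ at $t=0$. In general this is not constant.

\section{Conclusion and discussion}

For the DKP hierarchy with any number of components, and hence for the
multi-component Pfaff-Toda hierarchy, we have proved the following.
\begin{itemize}
\item Under the condition (N) at one point, absence of zeros at one site and its
nearest neighbours spreads to a macroscopic region of the lattice. It forces
the estimates (\ref{est}) there.
\item Up to passage to a subsequence, (Z) and (N) are equivalent to the
existence of a dispersionless limit of elliptic form. Analyticity in the
formerly discrete variables is a consequence.
\item Entire zero-free tau-functions with coupled components are exponentials of
quadratic polynomials of elliptic form.
\end{itemize}

Theorem~\ref{th1} also locates zeros, as Landau's theorem does in one variable.
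Suppose that an entire tau-function satisfies (N) and that
$\|d^3\log\tau(0,0)\|=\delta>0$. Then some $\tau(n,\cdot)$, $n\in\Lambda_2$,
vanishes in every ball about the origin of radius greater than
$\max(R_0,C/\delta)$. For a fixed soliton or finite-gap solution of this kind,
these zeros obstruct the limit.

Several points remain open. Our constants come from a compactness argument and
are not explicit. Subsequences cannot be avoided, since two families may be
interlaced, but we have not studied the higher terms of the expansion in
$\hbar$. Tau-functions that are only formal series are outside the scope of the
method. We do not know whether the set $\Lambda_2$ in (Z) can be reduced to a
single site. Finally, the first example suggests that zero-free tau-functions
with uncoupled components correspond to reducible curves, and their
classification is still to be done.

\appendix
\section*{Appendix: Cartan's theorem}
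\addcontentsline{toc}{section}{Appendix: Cartan's theorem}

Consider a sequence of solutions of $f_1+\dots+f_m=0$ in zero-free holomorphic
functions on the unit disc. A set $I$ of indices is a \emph{C-class} if, for some
$k\in I$, the ratios $f_j/f_k$ with $j\in I$ are locally uniformly bounded and
their sum tends to zero locally uniformly. Cartan's theorem states that, after
passing to a subsequence, either the set of all indices is a C-class or there
are two disjoint C-classes \cite{Cartan}. See also \cite[chapter VIII]{Lang} and
\cite{Eremenko}.

\begin{lemma}\label{cartan}
Let $\Omega\subset\CC^d$ be a domain, $z^\circ\in\Omega$, and let
$\mathcal K\subset\Omega$ be compact. There is a constant $C$, depending only on
these data and on $K$, with the following property. If
$\lambda_1,\lambda_2,\lambda_3$ are zero-free holomorphic functions on $\Omega$
with sum $1$ that satisfy {\rm(\ref{N})} at $z^\circ$, then
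$\bigl|\log|\lambda_j|\bigr|\le C$ on $\mathcal K$.
\end{lemma}

\begin{proof}
First let $\Omega$ be the unit disc and $z^\circ=0$. Suppose that the bound fails
along a sequence, and apply Cartan's theorem to
$(\lambda_1,\lambda_2,\lambda_3,-1)$. A C-class has at least two elements. If
there were two disjoint classes, one of them would consist of $-1$ and some
$\lambda_j$. Then $\lambda_j(0)\to1$, contrary to (\ref{N}). So all four functions
form a C-class. By Montel's theorem the ratios $f_j/f_k$ converge along a
subsequence. The limits are nonzero at $0$ by (\ref{N}), hence zero-free by
Hurwitz's theorem. So the $\log|\lambda_j|$ are locally bounded, a contradiction.

For a polydisc with centre $z^\circ$, restrict to discs through the centre. In a
general domain, join $z^\circ$ to a given point by a polynomial path
$\gamma:[0,1]\to\Omega$. Let $\mathcal U$ be a thin simply connected complex
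neighbourhood of $[0,1]$. The map $(s,z)\mapsto\gamma(s)+z$ sends the product of
$\mathcal U$ and a small polydisc into $\Omega$. This product is biholomorphic to
a polydisc with centre $(0,0)$. The bound follows near the given point, and
hence on $\mathcal K$ by compactness.
\end{proof}

\end{document}
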